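\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Individual Risk and Lebesgue Extension\\ via a Symmetric Array}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent shocks to a continuum of agents cancel in the aggregate when
they are measurable in a Fubini extension. Sun and Zhang \cite{SZ} showed
that this framework is available, for arbitrary individual distributions,
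with an agent space that extends the Lebesgue unit interval. This note gives
a short proof of their theorem from textbook facts. We construct one
symmetric function on the unit square whose rows are independent and
uniformly distributed under an extension of Lebesgue measure. That extension
serves as both the agent space and the sample space, and each half of the
Fubini property is the transpose of the other.
\end{abstract}

\newpage

\section{Introduction}

A large economy with individual risk is usually described by a continuum of
independent random variables, one for each agent. One would like the
realized distribution of shocks in every coalition to be deterministic. The
Lebesgue unit interval cannot serve as the agent space for this
purpose.\footnote{See \cite{Doob-37}, \cite{FG}, \cite{Judd} and the
discussion in \cite{Sun-06}. A construction on a different index space is
given in \cite{Green}.} Sun \cite{Sun-06} obtained the required exact law of
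large numbers for processes measurable in a Fubini extension of the usual
product space. Theorem 1 of Sun and Zhang \cite{SZ} supplies such processes
on an agent space that extends the Lebesgue unit interval. It remains a
standard tool, for example in the study of graphon games.\footnote{See
\cite{AACG} and \cite{CS} for recent uses.}

We know of two earlier routes to that theorem. The proof in \cite{SZ} starts
from a Fubini extension already carrying an independent process, which is
obtained from Loeb spaces in Proposition 5.6 of \cite{Sun-06}. It partitions
$[0,1]$ into continuum many sets of full outer measure, and then carries the
Fubini property through a product, a subspace and a bijection. Podczeck
\cite{Podczeck} dispenses with nonstandard analysis, and proves the more
general result that any saturated probability space can be the agent space.
On this route one first needs a saturated extension of Lebesgue measure. One
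then extracts independent families from it by Maharam's theorem, and builds
a sample space to match.

The purpose of this note is to obtain the Lebesgue extension, the sample
space and the process from a single object. We fill in a symmetric array
$u(s,t)$, $s,t\in[0,1]$, so that every countable pattern of values occurs in
some row indexed by a point of any given set of positive measure. The rows
are then independent of one another, and of the Lebesgue sets, under an
extension of Lebesgue measure. A measurable set involves only countably many
rows, so it is independent of all the others. This gives the Fubini property
in one order of integration. The other order requires no further
construction, because the columns are the rows. Neither Loeb spaces nor
measure algebras appear, and no earlier result on Fubini extensions is used.

The tools are borrowed. The recursion is of the kind used to construct
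Bernstein sets, and the property it produces resembles the extension
property of the Rado graph. Passing to a set of full outer measure is Doob's
device \cite{Doob-37}. Its use on the graph of a map into a large product,
in order to extend Lebesgue measure, goes back to Kodaira and Kakutani
\cite{KK}; see also \cite{Kakutani}. Adjoining an independent process to the
product $\sigma$-algebra, with one order of integration, is the idea of
Hammond and Sun \cite{HS}. Podczeck \cite{Podczeck} obtains both orders from
independence of sections in both directions, and Proposition \ref{P:fubini}
below is a version of that argument.\footnote{Our account of the methods of
\cite{KK} and \cite{Podczeck} is from memory. No proof below depends on it.}
What appears to be new is the symmetric construction, which produces both
directions and the Lebesgue extension at once.

Section \ref{S:basics} recalls the definitions, and Section \ref{S:main}
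states the result. All proofs are in the Appendix.

\section{Basics}\label{S:basics}

Let $(I,\cI,\lambda)$ and $(\Omega,\cF,P)$ be probability spaces,
representing agents and states respectively. Let $X$ be a complete separable
metric space. For a process $f:I\times\Omega\to X$, write $f_i=f(i,\cdot)$
for the shock to agent $i$ and $f_\omega=f(\cdot,\omega)$ for the sample
function in state $\omega$. The following notions are those of \cite{Sun-06}
and \cite{SZ}.

\begin{definition}
The process $f$ is essentially pairwise independent if, for $\lambda$-almost
every $s$, the shock $f_s$ is independent of $f_i$ for $\lambda$-almost
every $i$.
\end{definition}

\begin{definition}\label{D:fubini}
A Fubini extension is a probability space $(I\times\Omega,\cW,Q)$ that
extends $(I\times\Omega,\cI\otimes\cF,\lambda\otimes P)$ and has the
following property. For each real-valued $Q$-integrable function $g$, almost
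all the sections $g_i$ and $g_\omega$ are integrable, their integrals are
integrable functions of $i$ and of $\omega$ respectively, and
\[
\int_{I\times\Omega} g\ud Q
=\int_I\Big(\int_\Omega g_i\ud P\Big)\ud\lambda
=\int_\Omega\Big(\int_I g_\omega\ud\lambda\Big)\ud P .
\]
Such a space is written
$(I\times\Omega,\cI\boxtimes\cF,\lambda\boxtimes P)$.
\end{definition}

Let $\cM(X)$ be the space of Borel probability measures on $X$ with the
topology of weak convergence. A map $\varphi:I\to\cM(X)$ is measurable
precisely when $i\mapsto\varphi(i)(B)$ is measurable for every Borel set
$B\subseteq X$.

\section{The main result}\label{S:main}

From now on $I=[0,1]$, and $(I,\cL,\eta)$ is the Lebesgue unit interval. The
following statement contains Theorem 1 of \cite{SZ}.

\begin{theorem}\label{T:main}
Let $X$ be a complete separable metric space. There are an extension
$(I,\cI,\lambda)$ of $(I,\cL,\eta)$, a probability space $(\Omega,\cF,P)$
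and a Fubini extension
$(I\times\Omega,\cI\boxtimes\cF,\lambda\boxtimes P)$ with the following
property. For every $\cI$-measurable $\varphi:I\to\cM(X)$ there is an
$\cI\boxtimes\cF$-measurable process $f:I\times\Omega\to X$ such that the
random variables $f_i$, $i\in I$, are mutually independent and
$Pf_i^{-1}=\varphi(i)$ for every $i\in I$. Moreover, one can take
$(\Omega,\cF,P)=(I,\cI,\lambda)$.
\end{theorem}

Since points are $\lambda$-null, such a process is essentially pairwise
independent. A constant $\varphi$ gives an i.i.d.\ process with any
prescribed distribution. The absence of aggregate uncertainty can also be
read off from the construction, without the general law of large numbers of
\cite{Sun-06}.

\begin{corollary}\label{C:lln}
The process in Theorem \ref{T:main} can be chosen so that every sample
function is $\cI$-measurable and, for each $S\in\cI$, all but countably many
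states $\omega$ satisfy
\[
\lambda\big(S\cap f_\omega^{-1}(B)\big)=\int_S\varphi(i)(B)\ud\lambda(i)
\qquad\text{for all Borel sets } B\subseteq X .
\]
\end{corollary}

\begin{remark}
The three spaces do not depend on $X$, and the continuum hypothesis is not
assumed. If complete measures are preferred, all three spaces may be
completed. Indeed, almost all sections of a $\lambda\boxtimes P$-null set
are null, so the Fubini property survives completion, and the passage from
$\varphi$ to $f$ below is unchanged.
\end{remark}

\section{Appendix}

Let $\mu$ be the uniform distribution on the Borel $\sigma$-algebra $\cB$ of
$[0,1]$, and let $\cc$ be the cardinality of the continuum. Besides product
measures and the classical Fubini theorem, we use the following standard
facts.\footnote{See \cite{Kechris} for (a), and Lemma 1.13 of
\cite{Kallenberg} for the last sentence of (c).}

\begin{itemize}
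\item[(a)] An uncountable closed subset of $[0,1]$ has cardinality $\cc$.
Every complete separable metric space is Borel isomorphic to a Borel subset
of $[0,1]$.

\item[(b)] A set or real function that is measurable for the
$\sigma$-algebra generated by a family of sets is measurable for the
$\sigma$-algebra generated by some countable subfamily.

\item[(c)] Let $(Z,\cZ,m)$ be a probability space, and let $T:Y\to Z$ be a
map whose range meets every $E\in\cZ$ with $m(E)>0$. Then
$T^{-1}(E)\mapsto m(E)$ is a probability measure on the $\sigma$-algebra
$T^{-1}(\cZ)$, called the pull-back of $m$. (Sets with equal preimages
differ by a null set, and sets with disjoint preimages meet in a null set.)
Every non-negative $T^{-1}(\cZ)$-measurable function is $h\circ T$ for some
non-negative $\cZ$-measurable $h$, and its integral is $\int h\ud m$.
\end{itemize}

We begin with the array. Its rows are denoted by $u_t=u(t,\cdot)$.

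\begin{lemma}\label{L:array}
There is a symmetric function $u:I\times I\to[0,1]$ with the following
property. For every $A\in\cL$ with $\eta(A)>0$, every countable
$D\subseteq I$ and every $z:D\to[0,1]$, there is a point $t\in A$ with
$u_t=z$ on $D$.
\end{lemma}

\noindent\textbf{Proof:} By inner regularity it suffices to treat closed
sets $A$ of positive measure, and these have cardinality $\cc$ by (a). There
are $\cc^{\aleph_0}=\cc$ triples $(A,D,z)$ to consider. List them as
$(A_\alpha,D_\alpha,z_\alpha)$, $\alpha<\cc$, and choose points $t_\alpha$
recursively. At stage $\alpha$, the set
$N_\alpha=\bigcup_{\beta<\alpha}(D_\beta\cup\{t_\beta\})$ has cardinality at
most $\max(|\alpha|,\aleph_0)<\cc$. Pick
$t_\alpha\in A_\alpha\setminus N_\alpha$ and put
\[
u(t_\alpha,s)=u(s,t_\alpha)=z_\alpha(s)\qquad (s\in D_\alpha).
\]
No entry is overwritten, since all entries from earlier stages lie in
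$N_\alpha\times N_\alpha$. Give the value $0$ to the entries that are never
assigned. $\Box$

\medskip

For $D\subseteq I$, let $\cI_D$ be the $\sigma$-algebra on $I$ generated by
$\cL$ and the rows $u_s$, $s\in D$. Put $\cI=\cI_I$.

\begin{lemma}\label{L:measure}
There is a probability measure $\lambda$ on $\cI$ that extends $\eta$, under
which each row $u_s$ has distribution $\mu$ and the $\sigma$-algebras $\cL$
and $\sigma(u_s)$, $s\in I$, are mutually independent.
\end{lemma}

\noindent\textbf{Proof:} Give $I\times[0,1]^I$ the product measure
$m=\eta\otimes\mu^I$ on $\cL\otimes\cB^I$, and define
$T:I\to I\times[0,1]^I$ by $T(t)=(t,u_t)$. Suppose that $m(E)>0$. By (b),
there is a countable set $D$ such that membership of $(t,z)$ in $E$ depends
only on $t$ and $z|_D$. By the classical Fubini theorem, there is a $z$ for
which $A=\{t:(t,z)\in E\}$ has positive Lebesgue measure. Lemma
\ref{L:array} provides $t\in A$ with $u_t=z$ on $D$, and then $T(t)\in E$.

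Hence $m$ has a pull-back $\lambda$ by (c). By the symmetry of $u$, the
coordinates of $T$ are the identity map and the rows $u_s$, $s\in I$. Thus
the domain of $\lambda$ is $\cI$, and the assertions restate the fact that
$m$ is the product of $\eta$ and copies of $\mu$. $\Box$

\medskip

In particular, $u_s$ is independent of $\cI_D$ whenever $s\notin D$.
Therefore, for every non-negative $\cI_D\otimes\cB$-measurable function $k$,
\begin{equation}\label{E:row}
\int_I k\big(t,u_s(t)\big)\ud\lambda(t)
=\int_I\int_0^1 k(t,x)\ud\mu(x)\ud\lambda(t)\qquad(s\notin D).
\end{equation}
We now take $(\Omega,\cF,P)=(I,\cI,\lambda)$.

\begin{proposition}\label{P:fubini}
There is a Fubini extension
$(I\times\Omega,\cI\boxtimes\cF,\lambda\boxtimes P)$ in which $u$ is
measurable.
\end{proposition}

\noindent\textbf{Proof:} Give $I\times\Omega\times[0,1]$ the product measure
$\nu=\lambda\otimes P\otimes\mu$, and let
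$R(i,\omega)=(i,\omega,u(i,\omega))$. Let $h$ be a non-negative
$\cI\otimes\cF\otimes\cB$-measurable function, and put $g=h\circ R$. All
sections of $g$ are measurable, because all rows and columns of $u$ are. By
(b), $h$ is $\cI_D\otimes\cI_D\otimes\cB$-measurable for some countable $D$.
Since $u(i,\omega)=u_i(\omega)=u_\omega(i)$, equation (\ref{E:row}) gives
both
\begin{align*}
\int_\Omega g_i\ud P
&=\int_\Omega\int_0^1 h(i,\omega,x)\ud\mu(x)\ud P(\omega)
&&(i\notin D),\\
\int_I g_\omega\ud\lambda
&=\int_I\int_0^1 h(i,\omega,x)\ud\mu(x)\ud\lambda(i)
&&(\omega\notin D).
\end{align*}
Every subset of $D$ is a Lebesgue null set. So the left sides are measurable
functions of $i$ and of $\omega$ respectively, and the classical Fubini
theorem yields
\begin{equation}\label{E:fubini}
\int_I\Big(\int_\Omega g_i\ud P\Big)\ud\lambda
=\int h\ud\nu
=\int_\Omega\Big(\int_I g_\omega\ud\lambda\Big)\ud P .
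\end{equation}

If a measurable set $E$ misses the range of $R$, then (\ref{E:fubini}) with
$h=1_E$ shows that $\nu(E)=0$. Hence $\nu$ has a pull-back $Q$ on
$\cW=R^{-1}(\cI\otimes\cF\otimes\cB)$, and $u$ is $\cW$-measurable. The
measure $Q$ extends $\lambda\otimes P$, since $R^{-1}(H\times[0,1])=H$ for
$H\in\cI\otimes\cF$. By (c), every non-negative $\cW$-measurable $g$ has the
form $h\circ R$, and the middle term of (\ref{E:fubini}) is $\int g\ud Q$.
For a $Q$-integrable function, apply this to its positive and negative
parts. Their iterated integrals are finite, so all the requirements of
Definition \ref{D:fubini} hold. $\Box$

\medskip

It remains to replace the uniform distribution by $\varphi(i)$. This is done
by the usual quantile transform.\footnote{Compare Lemma 3.22 of
\cite{Kallenberg} and Proposition 5.3 of \cite{Sun-06}.}

\medskip

\noindent\textbf{Proof of Theorem \ref{T:main}:} Take the spaces of
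Proposition \ref{P:fubini}, and let $\varphi$ be given. By (a), we may
regard $X$ as a Borel subset of $[0,1]$ and each $\varphi(i)$ as a measure
on $[0,1]$. For $i\in I$ and $x\in[0,1]$, put
\[
q(i,x)=\min\{r\in[0,1]:\varphi(i)([0,r])\ge x\}.
\]
Then $q(i,x)\le r$ if and only if $x\le\varphi(i)([0,r])$. Hence $q$ is
$\cI\otimes\cB$-measurable, and $q(i,\cdot)$ has distribution $\varphi(i)$
under $\mu$. Replace all values of $q$ outside $X$ by a fixed point of $X$;
this preserves both properties. The process
\[
f(i,\omega)=q\big(i,u(i,\omega)\big)
\]
is $\cI\boxtimes\cF$-measurable by Proposition \ref{P:fubini}. Each $f_i$ is
a Borel function of the row $u_i$ alone. By Lemma \ref{L:measure}, the $f_i$
are therefore mutually independent, and $Pf_i^{-1}=\varphi(i)$ for every
$i$. $\Box$

\medskip

\noindent\textbf{Proof of Corollary \ref{C:lln}:} Each sample function
$f_\omega(i)=q(i,u_\omega(i))$ is $\cI$-measurable. Given $S$, use (b) to
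find a countable $D$ such that $S\in\cI_D$ and $q$ is
$\cI_D\otimes\cB$-measurable. For any $\omega\notin D$ and any Borel set
$B\subseteq X$, apply (\ref{E:row}) with $s=\omega$ and
$k(i,x)=1_S(i)\,1_B(q(i,x))$. $\Box$

\end{document}
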